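\documentclass[letterpaper,11pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\Loss}{\mathsf{Loss}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The Sharp Spectral Threshold for Direct Product Testing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
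\maketitle

\begin{abstract}
In direct product testing, every set in a family $V$ of subsets of $[n]$ carries a local assignment, and we want to know whether most of these assignments are restrictions of one string. A two-query test is given by a graph $G$ on $V$: it samples an edge and compares the two assignments where they overlap. Goldenberg and Karthik proved that the test is sound, with a constant independent of the size of the sets, if $G$ is a $(1/33,1/2)$-coordinate expander. This notion combines global expansion, local expansion and a sampling condition. They asked whether $(1/2,1/2)$-coordinate expansion is enough.

We show that it is, and we find the exact threshold. Let $\lambda$ bound the second eigenvalue of $G$, let $\mu\in(0,1)$ bound the second eigenvalue of the subgraph induced on the sets containing any one coordinate, and suppose that a step in $G$ retains each coordinate with probability at least $\rho\in(0,1)$. These assumptions, with no sampling condition, imply a direct product testing theorem if and only if
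\[
\lambda<\rho(2-\mu).
\]
For the original notion, $(\lambda,1/2)$-coordinate expansion implies such a theorem if and only if $\lambda<2/3$.

We also determine the best soundness constant near the threshold, when the threshold is less than $1$. It is $\Theta(\delta^{-2})$ at distance $\delta$ below the threshold. For sets of size at most $k$, it is $\Theta((\log k/\log\log k)^2)$ at the threshold and $k^{\Theta(\delta/\log(1/\delta))}$ at distance $\delta$ above it.
\end{abstract}
\clearpage

\section{Introduction}\label{sec:intro}

A direct product encoding stores a string by listing its restrictions to many small sets of coordinates. Such encodings are a basic tool in hardness amplification and in PCP constructions. There a verifier receives a table that is claimed to be an encoding, and has to check the claim by reading very few entries.

Let $V$ be a family of subsets of $[n]$, each of size at most $k$. The encoding $\DP_V(a)$ of a string $a\in\Sigma^n$ is the table whose entry at $S\in V$ is $a|_S$. Given an arbitrary table $F$, the natural test samples an edge $(S,S')$ of a \emph{test graph} $G$ on $V$ and accepts if $F(S)$ and $F(S')$ coincide on $S\cap S'$. The \emph{loss} of $G$ is the least $C$ such that, for every $\eps$, a table rejected with probability $\eps$ can be turned into an encoding by changing at most a $C\eps$ fraction of its entries. A class of test graphs admits a \emph{direct product testing theorem} if its loss is bounded independently of $n$ and $k$. The difficulty lies in the independence of $k$, because an entry counts as wrong even if just one of its symbols is wrong.

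Dinur and Steurer~\cite{DS14} proved such a theorem for the family of all $k$-subsets, and Dinur and Kaufman~\cite{DK17} proved one for the faces of high dimensional expanders. Goldenberg and Karthik~\cite{GK18} looked for a criterion that refers only to the test graph. Write $V_i=\{S\in V: i\in S\}$, and let $G_i$ be the subgraph induced on $V_i$. For the random walk on a graph, let $\lambda_2(\cdot)$ be the second largest eigenvalue and $\lambda(\cdot)$ the second largest absolute value of an eigenvalue. We write $S'\sim S$ for a random neighbor of $S$.

\begin{definition}[Coordinate expander, \cite{GK18}]\label{def:CE}
A test graph $G$ is a $(\lambda,\rho)$-coordinate expander if it has the following properties.
\begin{enumerate}
\item \emph{Expansion:} $\lambda(G)<\lambda$, and $\lambda(G_i)<\lambda$ for all $i$.
\item \emph{Retention:} $\Pr_{S'\sim S}[i\in S']\ge\rho$ whenever $i\in S\in V$.
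\item \emph{Sampling:} $\Pr_{S'\sim S}[|S'\cap T|\le\rho|T|/2]\le\lambda$ whenever $T\subseteq S\in V$ and $|T|\ge2/\rho$.
\end{enumerate}
\end{definition}

The main theorem of \cite{GK18} bounds the loss when $\rho\ge1/2$ and $\lambda\le1/33$. The examples that motivated the definition (Johnson graphs, Grassmann graphs and Ramanujan complexes) have $\lambda$ close to $1/2$. For this reason, the main open problem of \cite{GK18} asks whether $(1/2,1/2)$-coordinate expansion, or even $(1/2+\gamma,1/2)$-coordinate expansion for some $\gamma>0$, is sufficient. The same paper suggests that global expansion and sampling may both be unnecessary. We address these points through the following question.

\begin{center}
\emph{Exactly how much expansion forces a test graph to be a direct product tester?}
\end{center}

\subsection{Our Results}

We give a sufficient condition in terms of three numbers, and then show that the condition cannot be relaxed.

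\subsubsection{A Direct Product Theorem up to the Threshold}

We drop the sampling condition, ignore negative eigenvalues, and give separate names to the global and the local eigenvalue bound.

\begin{definition}\label{def:exp}
Let $\lambda\in[0,1]$, $\mu\in[0,1)$ and $\rho\in(0,1]$. A test graph $G$ is a $(\lambda,\mu,\rho)$-expander if $\lambda_2(G)\le\lambda$, if $\lambda_2(G_i)\le\mu$ for all $i$, and if $\Pr_{S'\sim S}[i\in S']\ge\rho$ whenever $i\in S\in V$. The \emph{margin} of these parameters is
\[
\delta=\rho(2-\mu)-\lambda .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a $(\lambda,\mu,\rho)$-expander with margin $\delta>0$. If the test rejects $F$ with probability $\eps$, then $F$ is within distance $C\eps/\delta^2$ of the encoding of its plurality string. The constant $C$ depends only on $\mu$ and $\rho$.
\end{theorem}

The theorem holds for weighted graphs and for every finite alphabet. A $(\lambda,\rho)$-coordinate expander is a $(\lambda,\lambda,\rho)$-expander, and its margin is positive exactly when $\lambda<2\rho/(1+\rho)$. So the open problem of \cite{GK18} has a positive answer, and so does its stronger form for every $\gamma<1/6$. Taking $\lambda=1$ shows that no global assumption is needed if $\rho(2-\mu)>1$.

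\subsubsection{Sharpness}

\begin{theorem}\label{thm:lower}
Let $0<\mu,\rho<1$ and $\rho(2-\mu)\le\lambda\le1$. There are $(\lambda,\mu,\rho)$-expanders of arbitrarily large loss, already for $\Sigma=\{0,1\}$. They are regular multigraphs with $\lambda(G)<\lambda$ and $\lambda(G_i)<\mu$ for all $i$, and they satisfy
\begin{equation}\label{eq:sampling}
\Pr_{S'\sim S}\big[|S'\cap T|<|T|/2\big]\le1-\rho\qquad\text{whenever }T\subseteq S\in V.
\end{equation}
If $\lambda\le\mu$, all sets of the domain can be taken to have the same size.
\end{theorem}

Hence global expansion and sampling can both be discarded precisely when $\rho(2-\mu)>1$. For $\rho=1/2$ this fails for every $\mu>0$, however small. In contrast, the loss is bounded when every $G_i$ is a clique~\cite{GK18}.

The two theorems also settle the original notion, on a range that includes the range $1/2\le\rho<1$ considered in \cite{GK18}.

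\begin{corollary}\label{cor:CE}
Let $\sqrt2-1\le\rho<1$. Then $(\lambda,\rho)$-coordinate expansion implies a direct product testing theorem if and only if $\lambda<2\rho/(1+\rho)$. The same is true if we allow only domains $V\subseteq\binom{[n]}{k}$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. For necessity, apply Theorem~\ref{thm:lower} with $\lambda=\mu=2\rho/(1+\rho)$. Since $\rho\ge\sqrt2-1$, we have $1-\rho\le\lambda$, so \eqref{eq:sampling} implies the sampling condition. The same graphs serve for every larger $\lambda$.
\end{proof}

Our upper and lower bounds match quantitatively as well. Let $\Loss_k$ be the supremum of the loss over all $(\lambda,\mu,\rho)$-expanders whose sets have size at most $k$.

\begin{theorem}\label{thm:loss}
Fix $0<\mu,\rho<1$ with $\rho(2-\mu)<1$, and let $\lambda=\rho(2-\mu)-\delta$ with $|\delta|$ sufficiently small. For all $k$ that are large enough in terms of $\delta,\mu,\rho$,
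\[
\Loss_k=\begin{cases}
\Theta(\delta^{-2}) & \text{if }\delta>0,\\[2pt]
\Theta\big((\log k/\log\log k)^2\big) & \text{if }\delta=0,\\[2pt]
k^{\Theta(|\delta|/\log(1/|\delta|))} & \text{if }\delta<0.
\end{cases}
\]
The implied constants depend only on $\mu$ and $\rho$.
\end{theorem}

One case of the original notion is not settled here. For $\rho<\sqrt2-1$ the sampling condition might raise the threshold. Theorem~\ref{thm:main} and the examples for $\rho=\sqrt2-1$ place it between $2\rho/(1+\rho)$ and $2-\sqrt2$.

\begin{open}
What is the threshold for $(\lambda,\rho)$-coordinate expansion when $\rho<\sqrt2-1$?
\end{open}

\subsection{Technical Contribution: Proof Overview}\label{sec:tech}

Decode $F$ by plurality, and let $B$ be the collection of sets whose entry has a conflict with the decoded string. Take an accepted edge $(S,S')$ inside $B$. Let $x$ be the fraction of the conflicts of $S$ that are shared with $S'$, and define $x'$ symmetrically. The threshold comes from the inequality
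\[
x+x'-\sqrt{xx'}\le1\qquad(0\le x,x'\le1).
\]
Ignore rejected edges for the moment. By retention, the average of $x$ over a random step from $B$ is at least $\rho$. Next apply local expansion to the indicator of each conflict, divided by the square root of the number of conflicts in the set. Apart from a term that comes from the means of these functions, the average of $\sqrt{xx'}$ is at most $\mu$ times that of $x$. So a step from $B$ stays in $B$ with probability at least $\rho(2-\mu)$. If $B$ is small, global expansion bounds the same probability by about $\lambda$. Rejected edges must account for the difference.

Three further steps are needed. First, $B$ is not known to be small, so we add the conflicts one at a time. Second, to go up to and past the threshold, we weight each set by a small power of its number of conflicts. Third, we must control the means. Bounding them by Cauchy--Schwarz alone would lose a constant factor in the local spectral gap and give the wrong threshold. Instead we prove a reverse H\"older inequality for weighted conflict counts, and apply it with weights determined by the means themselves. This shows that the means contribute only $O(\eps)$ in total.

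For the lower bound we arrange the vertices in levels above a small base. The walk is lazy with probability about $\mu\rho$. It moves down with probability about $(1-\mu)\rho$, and up with about the same probability. These add up to $\rho(2-\mu)$, and the remaining probability is spent on mixing. Each coordinate occupies the base and two cones, which widen quickly towards the base. The table gives the coordinate opposite values on the two cones, and the test notices this only on edges that touch the base.

\subsection{Related Work}

Direct product tests originate in the work of Goldreich and Safra~\cite{GS00}. The two-query test and its analysis by majority decoding go back to Dinur and Reingold~\cite{DR06}. After \cite{DS14,DK17,GK18}, Dikstein and Dinur~\cite{DD19} gave a general criterion for set systems equipped with auxiliary layers. It covers two-sided and partite high dimensional expanders. Kaufman and Mass~\cite{KM20} derived agreement expansion of a one-sided expander from agreement expansion of its links. The low acceptance regime, studied for example in \cite{DG08,IKW12,BLM24,DDL24}, is not considered here.

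Besides \cite{GK18}, the closest work is the recent paper of Kaufman and Pham~\cite{KP26}. They study down-up tests, in which a set $S$ is reduced to a random subset $H$ and then extended again. They assume that each coordinate survives with probability $\rho$, and that $\operatorname{Var}|T\cap H|\le\rho(1-\rho)|T|$ for all $T\subseteq S$. Under these assumptions any constant local spectral gap gives bounded loss. This handles simplicial and Grassmannian complexes, and we claim nothing new for those domains. Their variance bound is a strong sampling condition, and it does not follow from coordinate expansion, which allows coordinates to survive in a completely correlated way. Theorem~\ref{thm:lower} shows that for general test graphs a local gap and retention are not enough.

We use two ideas from these papers. Playing global against local expansion, according to the number of conflicts in a set, is the strategy of \cite{GK18}. Applying the local spectral gap to conflict indicators divided by the square root of the (regularized) number of conflicts appears in \cite{KP26}. The new ingredients are the edge inequality that ties these functions to global expansion, the bound on their means, and the construction.

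\subsection{Organization of the Paper}

Section~\ref{sec:prel} collects standard facts about eigenvalues, and Section~\ref{sec:setting} defines the test. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and the upper bounds of Theorem~\ref{thm:loss}. Section~\ref{sec:cone} proves Theorem~\ref{thm:lower} and the lower bounds of Theorem~\ref{thm:loss}.

\section{Preliminaries}\label{sec:prel}

The three claims below are standard. Short proofs are given in Appendix~\ref{sec:appendix}.

\medskip\noindent\textbf{Notations.}
A weighted graph on a finite set $U$ is a symmetric nonnegative matrix $w$ whose row sums $d(u)$ are positive. Loops are allowed. We extend $w$ and $d$ to subsets by summation. The eigenvalues of the graph are those of its random walk matrix $w(u,u')/d(u)$, whether or not the graph is regular. For a graph with one vertex we set $\lambda_2=\lambda=0$. We write $\|\cdot\|$ for the operator norm, and $J_U$ for the $U\times U$ matrix with all entries $1/|U|$.

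\medskip\noindent\textbf{Eigenvalue Bounds.}

\begin{claim}\label{claim:rayleigh}
If $\lambda_2(w)\le\nu$, then every $f:U\to\mathbb R$ satisfies
\[
\sum_{u,u'}w(u,u')f(u)f(u')\le\nu\sum_ud(u)f(u)^2+(1-\nu)\frac{\big(\sum_ud(u)f(u)\big)^2}{d(U)}.
\]
\end{claim}

\begin{claim}\label{claim:rankone}
If all row sums of $w$ are at least $r$, and $\|w-A\|\le\nu$ for some matrix $A$ of rank at most one, then $\lambda(w)\le\nu/r$.
\end{claim}

\noindent\textbf{Expanders with Small Balls.}

\begin{claim}\label{claim:H}
For all integers $q\ge2$ and $L\ge1$ there is a vertex-transitive multigraph on a set $\Omega$ of size $q^{O(L)}$ with the following properties. Its random walk matrix $H$ satisfies $\|H-J_\Omega\|\le1/(4q)$, and each ball of radius $2L+1$ has at most $|\Omega|/(64q^2)$ vertices.
\end{claim}

\section{Direct Product Testing: The Setting}\label{sec:setting}

Let $\Sigma$ be a finite alphabet, and let $V$ be a family of subsets of $[n]$ of size at most $k$. We assume that every coordinate lies in some member of $V$. A \emph{table} $F$ assigns an element $F(S)\in\Sigma^S$ to each $S\in V$.

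A \emph{test graph} $G$ is a weighted graph $w$ on $V$ with $w(V,V)=1$. Its row sums form a probability distribution $\pi$, and its random walk matrix is $P(S,S')=w(S,S')/\pi(S)$. Expectations over vertices refer to $\pi$, and expectations over edges refer to $w$. For a regular multigraph, which is the case treated in \cite{GK18}, $\pi$ is uniform.

\begin{center}
\fbox{\parbox{0.68\textwidth}{
\textbf{Test $\Test(G)$}\par
\textbf{Input}: A table $F$ on $V$.\par
\textbf{Procedure}: Sample $(S,S')$ with probability $w(S,S')$.\par
\textbf{Output}: Reject if $F(S)_i\ne F(S')_i$ for some $i\in S\cap S'$, and accept otherwise.
}}
\end{center}

The distance between two tables is $\Delta(F,F')=\pi(\{S:F(S)\ne F'(S)\})$. The \emph{plurality string} $a^F$ is defined by choosing $a^F_i$ to be a symbol $\sigma$ that maximizes $\pi(\{S\in V_i:F(S)_i=\sigma\})$. We put $\dec(F)=\DP_V(a^F)$.

The graph $G_i$ is the restriction of $w$ to $V_i\times V_i$. Its row sums are $d_i(S)=w(S,V_i)$. In a $(\lambda,\mu,\rho)$-expander,
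\begin{equation}\label{eq:degrees}
\rho\,\pi(S)\le d_i(S)\le\pi(S)\qquad\text{for all }S\in V_i.
\end{equation}

\section{Direct Product Testing: Up to the Threshold}\label{sec:main}

From now on, constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\mu$ and $\rho$. For $\theta\in[0,1]$ put
\[
h=\frac{\rho(1-\mu)}2,\qquad \kappa_\theta=\theta\ln\frac1\theta,\qquad \delta_\theta=\delta+4h\kappa_\theta,
\]
with $\kappa_0=0$. Note that $0\le\kappa_\theta<1/2$ and $\delta_\theta\le3$. All our upper bounds follow from one statement.

\begin{theorem}\label{thm:general}
Let $G$ be a $(\lambda,\mu,\rho)$-expander with margin $\delta\ge-h/4$, and let $\theta\in[0,1]$ satisfy $\delta_\theta>0$. If $\Test(G)$ rejects $F$ with probability $\eps$, then
\[
\Delta(F,\dec(F))=O\big(k^\theta\eps/\delta_\theta^2\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bounds in Theorem~\ref{thm:loss}]
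For $\delta>0$, take $\theta=0$. For $\delta=0$, take $\theta=1/\ln k$, so that $k^\theta=e$ and $\delta_\theta=4h\ln\ln k/\ln k$. For $\delta<0$, take $\theta=|\delta|/(h\ln(1/|\delta|))$. When $|\delta|$ is small we have $\ln(1/\theta)\ge\frac12\ln(1/|\delta|)$, and so $\delta_\theta\ge|\delta|$. The loss is then $O(k^\theta/\delta^2)$, which is at most $k^{2\theta}$ for large $k$.
\end{proof}

For the rest of the section, fix $G$, $F$ and $\eps$ as in Theorem~\ref{thm:general}. A \emph{conflict} is a pair $c=(i,\sigma)$ with $\sigma\ne a_i^F$. For such a pair put
\[
B_c=\{S\in V_i:F(S)_i=\sigma\},\qquad V_c=V_i,\qquad d_c=d_i.
\]
For a set $I$ of conflicts let $B_I=\bigcup_{c\in I}B_c$. When $I$ consists of all conflicts, $\pi(B_I)=\Delta(F,\dec(F))$. Each $S$ belongs to at most $k$ of the sets $B_c$, and every edge from $B_c$ to $V_c\setminus B_c$ is rejected.

\begin{claim}\label{claim:single}
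For every conflict $c$ and every $U\subseteq B_c$ we have $w(U,V_c\setminus U)\ge h\,d_c(U)$. In particular, $\pi(B_c)\le\eps/(\rho h)$.
\end{claim}
\begin{proof}
The choice of $a^F$ gives $\pi(V_c\setminus B_c)\ge\pi(V_c)/2$. By \eqref{eq:degrees}, it follows that $d_c(V_c\setminus U)\ge\rho\,d_c(V_c)/2$. Claim~\ref{claim:rayleigh}, applied to the indicator of $U$, now gives
\[
w(U,V_c\setminus U)=d_c(U)-w(U,U)\ge(1-\mu)\,d_c(U)\,\frac{d_c(V_c\setminus U)}{d_c(V_c)}\ge h\,d_c(U).
\]
For $U=B_c$ the left side is at most $\eps$, and the right side is at least $h\rho\,\pi(B_c)$.
\end{proof}

If $\eps=0$, all the sets $B_c$ are empty and there is nothing to prove. So we assume $\eps>0$.

Call a family $f=(f_c)$ of nonnegative functions on $V$ \emph{admissible} if each $f_c$ vanishes outside $B_c$, and $\sum_cf_c(S)^2\le1$ for all $S$. Its \emph{mean term} is
\[
\M(f)=\sum_c\frac{\big(\sum_{S\in V_c}d_c(S)f_c(S)\big)^2}{d_c(V_c)}.
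\]
We use the following admissible families. Given weights $\alpha_c\ge0$ on the conflicts and $\theta\in[0,1]$, set
\begin{equation}\label{eq:family}
m(S)=\sum_{c:\,S\in B_c}\alpha_c,\qquad g=\min\{m,1\}^{\theta/2},\qquad f_c=g\sqrt{\frac{\alpha_c}{m}}\;\mathbf 1_{B_c}.
\end{equation}
Both $g$ and $f_c$ are defined to be $0$ where $m=0$. Thus $\sum_cf_c^2=g^2\le1$.

The first lemma combines the three hypotheses on $G$. The second controls the mean term.

\begin{lemma}\label{lem:key}
For all weights $\alpha_c\ge0$ and all $\theta\in[0,1]$, the functions in \eqref{eq:family} satisfy
\[
\big(\delta_\theta-\pi(m>0)\big)\,\E[g^2]\le2\M(f)+3\eps+6\pi(m>1).
\]
\end{lemma}

\begin{lemma}\label{lem:mean}
Let $I$ be a set of conflicts with $\pi(B_I)\le h/4$. If $f$ is admissible and $f_c=0$ for all $c\notin I$, then $\M(f)=O(\eps)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\beta=\min\{h/4,\delta_\theta/2\}$, so that $\beta\ge h\delta_\theta/12$. Suppose that $I$ satisfies $\pi(B_I)\le\beta$. Give weight $1/k$ to the conflicts in $I$ and weight $0$ to the others. Then $m\le1$ everywhere, the support of $m$ is $B_I$, and $g^2\ge k^{-\theta}$ on $B_I$. The two lemmas give
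\[
\frac{\delta_\theta}2\,k^{-\theta}\,\pi(B_I)=O(\eps).
\]
Hence there is a number $\gamma=O(k^\theta\eps/\delta_\theta)$ such that, for every $I$,
\begin{equation}\label{eq:gap}
\pi(B_I)\le\beta\quad\Longrightarrow\quad\pi(B_I)\le\gamma.
\end{equation}
By Claim~\ref{claim:single}, we can choose $\gamma$ so that also $\pi(B_c)\le\gamma$ for every $c$.

Suppose that $2\gamma\le\beta$. Start with $I=\emptyset$ and add the conflicts one at a time. If $\pi(B_I)\le\gamma$ before a step, then $\pi(B_I)\le2\gamma\le\beta$ after it, and \eqref{eq:gap} restores the bound $\gamma$. So $\Delta(F,\dec(F))\le\gamma$. If instead $2\gamma>\beta$, we use the trivial bound $\Delta(F,\dec(F))\le1$. In both cases the distance is at most $2\gamma/\beta=O(k^\theta\eps/\delta_\theta^2)$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $\kappa=\kappa_\theta$. For an edge $(S,S')$ define
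\[
X=\frac12\sum_{c:\,S,S'\in V_c}\big(f_c(S)^2+f_c(S')^2\big),\qquad Y=\sum_cf_c(S)f_c(S'),\qquad Z=g(S)g(S').
\]
We have
\begin{align}
\E[X]&=\sum_c\sum_{S\in V_c}d_c(S)f_c(S)^2\ge\rho\,\E[g^2],\label{eq:X}\\
\E[Y]&\le\mu\,\E[X]+\M(f),\label{eq:Y}\\
\E[Z]&\le\lambda\,\E[g^2]+\E[g]^2\le\big(\lambda+\pi(m>0)\big)\E[g^2].\label{eq:Z}
\end{align}
Here \eqref{eq:X} follows from the symmetry of $w$ and from \eqref{eq:degrees}. For \eqref{eq:Y}, apply Claim~\ref{claim:rayleigh} to each $f_c$ on the graph induced on $V_c$, and sum over $c$. For \eqref{eq:Z}, apply the same claim to $g$ on $G$, and then use Cauchy--Schwarz.

We now show that every accepted edge with $m(S),m(S')\le1$ satisfies
\begin{equation}\label{eq:edge}
2(1+\kappa)X-(1+2\kappa)Y\le Z.
\end{equation}
Since the edge is accepted, whenever $S,S'\in V_c$ the set $B_c$ contains both endpoints or neither. Let $p$ be the total weight of the conflicts $c$ with $S,S'\in B_c$. If $p=0$, then $X=Y=0$ and \eqref{eq:edge} holds. Otherwise we may assume by symmetry that $0<p\le m(S)\le m(S')$. Then
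\[
2X=p\big(m(S)^{\theta-1}+m(S')^{\theta-1}\big),\qquad Y=p\big(m(S)m(S')\big)^{\frac{\theta-1}2},\qquad Z=\big(m(S)m(S')\big)^{\frac\theta2}.
\]
Put $x=p/m(S)$ and $y=\sqrt{m(S)/m(S')}$, which both lie in $(0,1]$. We get $2X=xZ(y^\theta+y^{2-\theta})$ and $Y=xZy$. So the left side of \eqref{eq:edge} equals
\[
xZ\Big[(1+\kappa)\,y^\theta\big(1-y^{1-\theta}\big)^2+y\Big].
\]
For $\theta>0$, the function $y^\theta(1-y)$ is largest at $y=\theta/(1+\theta)$. Therefore
\[
y^\theta(1-y)\le\theta^\theta=e^{-\kappa}\le\frac1{1+\kappa},
\]
and the resulting bound is trivial for $\theta=0$. Also $0\le1-y^{1-\theta}\le1-y$. Thus the bracket is at most $(1-y)+y=1$, which proves \eqref{eq:edge}.

The remaining edges have total weight at most $\eps+2\pi(m>1)$. On them the left side of \eqref{eq:edge} is at most $3$, because $X\le1$ and $Y\ge0$. Taking expectations and using \eqref{eq:Y}, we obtain
\[
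\big(2-\mu+2\kappa(1-\mu)\big)\E[X]\le\E[Z]+2\M(f)+3\eps+6\pi(m>1).
\]
By \eqref{eq:X}, the left side is at least $(\lambda+\delta_\theta)\E[g^2]$. Together with \eqref{eq:Z}, this proves the lemma.
\end{proof}

For Lemma~\ref{lem:mean} we first remove a single small set, outside of which every $B_c$ is sparse in $V_c$. The set is built by a bounded number of rounds of the usual pruning process for expanders.

\begin{claim}\label{claim:prune}
There is a set $W\subseteq V$ with $\pi(W)=O(\eps)$ such that $d_c(B_c\setminus W)\le\frac h{16}d_c(V_c)$ for every conflict $c$.
\end{claim}
\begin{proof}
Let $\tau=\rho h/4$. Let $W_0$ consist of the sets $S$ such that the test rejects with probability at least $\tau$, given that its first query is $S$. Define
\[
W_{j+1}=W_j\cup\{S:P(S,W_j)\ge\tau\}.
\]
By Markov's inequality and the stationarity of $\pi$, we have $\pi(W_j)\le(1+1/\tau)^j\eps/\tau$.

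Fix $c$ and let $U_j=B_c\setminus W_j$. An edge from $U_{j+1}$ to $V_c\setminus U_j$ is rejected or ends in $W_j$. Since $U_{j+1}$ is disjoint from $W_{j+1}$,
\[
w(U_{j+1},V_c\setminus U_j)\le2\tau\,\pi(U_{j+1})\le\frac h2\,d_c(U_{j+1}).
\]
Applying Claim~\ref{claim:single} to $U_{j+1}$, we get
\[
d_c(U_j\setminus U_{j+1})\ge w(U_{j+1},U_j\setminus U_{j+1})\ge\frac h2\,d_c(U_{j+1}).
\]
Hence $d_c(U_j)\le(1+h/2)^{-j}d_c(V_c)$. Take $W=W_j$ for the least $j$ with $(1+h/2)^{-j}\le h/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
\textbf{Step 1: A reverse H\"older inequality.}
We show that all weights $\alpha_c\ge0$ supported on $I$ satisfy
\begin{equation}\label{eq:holder}
\E\big[\sqrt m\,\big]^2\le O(\eps)\cdot\E[m].
\end{equation}
This is trivial if $m$ vanishes identically. Otherwise, since both sides scale linearly with the weights, we may assume that $\E[m]=\eps$. In particular, $\pi(m>1)\le\eps$.

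Let $g$ and $\tilde f=(\tilde f_c)$ be the functions in \eqref{eq:family} for these weights and for $\theta=1/2$. Split the sum $\sum_Sd_c(S)\tilde f_c(S)$ according to whether $S\in W$, and apply Cauchy--Schwarz to both parts. Claim~\ref{claim:prune} gives
\[
\frac{\big(\sum_{S\in V_c}d_c(S)\tilde f_c(S)\big)^2}{d_c(V_c)}\le\frac h8\sum_{S\in V_c}d_c(S)\tilde f_c(S)^2+2\sum_{S\in V_c\cap W}d_c(S)\tilde f_c(S)^2.
\]
Summing over $c$ and using $d_c\le\pi$, we find $\M(\tilde f)\le\frac h8\E[g^2]+2\pi(W)$. On the other hand, $\delta\ge-h/4$ and $\pi(m>0)\le\pi(B_I)\le h/4$, so
\[
\delta_{1/2}-\pi(m>0)\ge2h\ln2-\frac h2\ge\frac h2.
\]
Lemma~\ref{lem:key} now yields $\frac h4\E[g^2]\le4\pi(W)+9\eps=O(\eps)$. Finally $\sqrt m\le g^2+m$, so $\E[\sqrt m]=O(\eps)$. This proves \eqref{eq:holder}.

\medskip\noindent\textbf{Step 2: Using the means as weights.}
Let $f$ be as in the lemma, and put
\[
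b_c=\frac{\sum_{S\in V_c}d_c(S)f_c(S)}{d_c(V_c)},\qquad\alpha_c=b_c^2.
\]
These weights are supported on $I$. Let $m$ be the corresponding function. By \eqref{eq:degrees}, Cauchy--Schwarz and admissibility,
\[
\M(f)=\sum_cb_c\sum_{S\in V_c}d_c(S)f_c(S)\le\E\Big[\sum_cb_cf_c\Big]\le\E\big[\sqrt m\,\big].
\]
Using \eqref{eq:degrees} once more,
\[
\E[m]=\sum_cb_c^2\,\pi(B_c)\le\frac1\rho\sum_cb_c^2\,d_c(V_c)=\frac{\M(f)}\rho.
\]
Substituting both bounds into \eqref{eq:holder} gives $\M(f)^2\le O(\eps)\cdot\M(f)$, as required.
\end{proof}

\section{The Cone Domain}\label{sec:cone}

In this section we construct the graphs for the lower bounds. We assume that $0<\mu,\rho<1$, that $\lambda\le1$, and that the margin satisfies $\delta\le h$.

\medskip\noindent\textbf{Construction of the Graph.}
Choose an integer $q$ such that $\xi=1/q$ is at most $\min\{h,\mu\rho\}$. Define $s$ and $t$ by
\[
s=\frac{\lfloor q\mu\rho\rfloor}q-\xi,\qquad s+t=\frac{\lfloor q\lambda\rfloor}q-\xi.
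\]
Since $\lambda+\mu\rho=2\rho-\delta$ and $\lambda-\mu\rho=4h-\delta$, we have
\begin{equation}\label{eq:st}
0\le s\le\mu\rho-\xi,\qquad s+t\le\lambda-\xi,\qquad 2h\le t\le1,\qquad s+\frac t2\ge\rho-\frac\delta2-2\xi.
\end{equation}

A \emph{profile} is a sequence $e_0,\dots,e_L$ of positive integers with $L\ge1$. We put $e_{L+1}=0$. Let $\Lambda$ be the disjoint union of \emph{levels} $\Lambda_0,\dots,\Lambda_L$, where $\Lambda_j$ has size $n_j=e_j+e_{j+1}$. Let $N=|\Lambda|$, and let $p_j=(n_0+\dots+n_{j-1})/N$ be the fraction of points below level $j$. Define a symmetric matrix $Q$ on $\Lambda$ by
\[
Q(x,x')=\begin{cases}
e_0/n_0^2&\text{if }x,x'\in\Lambda_0,\\
e_j/(n_{j-1}n_j)&\text{if one of }x,x'\text{ is in }\Lambda_{j-1}\text{ and the other is in }\Lambda_j,\\
0&\text{otherwise.}
\end{cases}
\]
A row at level $j$ has sum $e_j/n_j+e_{j+1}/n_j=1$. Take $\Omega$ and $H$ from Claim~\ref{claim:H}, and set
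\[
V=\Lambda\times\Omega,\qquad R=tQ+(1-s-t)J_\Lambda,\qquad P=s\,\Id+R\otimes H.
\]
The matrix $P$ is symmetric, stochastic and rational. So it is the random walk matrix of a regular multigraph $G$ on $V$. The level of a vertex $(x,\omega)$ is the level of $x$.

\medskip\noindent\textbf{Construction of the Domain and the Table.}
The \emph{base} is $D=\Lambda_0\times\Omega$. With $\dist$ denoting graph distance in $\Omega$, the \emph{cone} of a point $z\in\Omega$ is
\[
K(z)=\bigcup_{j=1}^L\Lambda_j\times\{\omega:\dist(\omega,z)\le L-j\}.
\]
A coordinate is a triple $i=(z_0,z_1,v)$ with $z_0,z_1\in\Omega$, $\dist(z_0,z_1)>2L+1$ and $v\in V$. We say that $i$ \emph{omits} $v$, and we put
\[
V_i=\big(D\cup K(z_0)\cup K(z_1)\big)\setminus\{v\}.
\]
We identify a vertex $u$ with the set $S_u=\{i:u\in V_i\}$. These sets are distinct: if $u=(x,\omega)\ne v$, then any coordinate of the form $(\omega,z_1,v)$ lies in $S_u\setminus S_v$. Finally, for $i=(z_0,z_1,v)\in S_u$, define $F(u)_i=1$ if $u\in K(z_1)$, and $F(u)_i=0$ otherwise.

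\begin{lemma}\label{lem:cone}
Suppose that the profile satisfies
\begin{equation}\label{eq:profile}
t\cdot\frac{e_j-e_{j+1}}{e_j+e_{j+1}}+2(1-\lambda)p_j\ge\delta+6\xi\qquad\text{for }0\le j\le L.
\end{equation}
Then $G$ is a $(\lambda,\mu,\rho)$-expander with $\lambda(G)<\lambda$ and $\lambda(G_i)<\mu$ for all $i$, and it satisfies \eqref{eq:sampling}. Its sets have size $(Nq^L)^{O(1)}$, and the table $F$ shows that its loss is at least $(N-n_0)/(4n_0)$. If $\lambda\le\mu$, we can add coordinates so that all of this remains true and all sets have the same size.
\end{lemma}

We first derive the lower bounds by choosing profiles.

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bounds in Theorem~\ref{thm:loss}]
There are three cases.

\paragraph{Case 1: $\delta<0$.}
Choose $q=O(1/|\delta|)$ with $\xi\le\min\{h,\mu\rho,|\delta|/7\}$, and let $e_j=(q+1)^jq^{L-j}$ for $0\le j\le L$. The left side of \eqref{eq:profile} is at least $-1/(2q+1)\ge-\xi\ge\delta+6\xi$. The sets have size $q^{O(L)}$, and the loss is at least
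\[
\frac{e_L}{4n_0}\ge\frac{(1+1/q)^L}{12}.
\]
For large $k$ we may take $L=\Omega(\log k/\log q)$. This gives $\Loss_k\ge k^{\Omega(1/(q\log q))}$, as required.

\paragraph{Case 2: $\delta\ge0$ and $\rho(2-\mu)<1$.}
Let $r_0=\lceil12/(1-\rho(2-\mu))\rceil$, so that $(1-\lambda)r_0\ge12$. Let $\ell>r_0$ be an integer that is large in terms of $\mu$ and $\rho$, and suppose that $\delta\le h/(4\ell)$. Take $q=\ell^2$. Then the right side of \eqref{eq:profile} is at most $h/(2\ell)$. Put $L=2\ell-r_0$ and
\[
e_j=\begin{cases}
(2\ell-j)/\ell^3&\text{for }0\le j\le\ell,\\
1/(2\ell-j)^2&\text{for }\ell\le j\le L.
\end{cases}
\]
The actual profile is this sequence multiplied by $\ell^3(\ell!)^2$, so the sets have size $\ell^{O(\ell)}$. Scaling changes neither \eqref{eq:profile} nor the bound on the loss, and we compute with the unscaled values.

For $j<\ell$ and for $j=L$, the fraction in \eqref{eq:profile} is at least $1/(4\ell)$. As $t\ge2h$, condition \eqref{eq:profile} holds for these $j$.

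Now let $\ell\le j<L$, and put $r=2\ell-j$. The fraction in \eqref{eq:profile} equals $-(2r-1)/(r^2+(r-1)^2)$, which is at least $-2/r$. Moreover,
\[
Np_j\ge e_0+\dots+e_j\ge\frac1\ell+\sum_{r'=r}^{\ell}\frac1{r'^2}\ge\frac1r,\qquad
N\le2(e_0+\dots+e_L)\le2\Big(\frac2\ell+\frac2{r_0}\Big)\le\frac8{r_0}.
\]
So $p_j\ge r_0/(8r)$, and the left side of \eqref{eq:profile} is at least $-2/r+3/r\ge1/\ell$. Thus \eqref{eq:profile} holds for every $j$.

Since $n_0\le4/\ell^2$, the loss is at least $e_L/(4n_0)\ge\ell^2/(16r_0^2)$. For small $\delta>0$, take $\ell=\lfloor h/(4\delta)\rfloor$ to get loss $\Omega(\delta^{-2})$. For $\delta=0$ every large $\ell$ is allowed, and sets of size at most $k$ permit $\ell=\Omega(\log k/\log\log k)$.

\paragraph{Case 3: $\lambda=\rho(2-\mu)=1$.}
This case is needed only for Theorem~\ref{thm:lower}. Take $q=\ell^2$ and $L=\ell$, and use just the linear part of the profile from Case 2. Condition \eqref{eq:profile} holds for $j<\ell$ and for $j=L$ as before. We have $N-n_0\ge1/\ell$ and $n_0\le4/\ell^2$ before scaling, so the loss is at least $\ell/16$.
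\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Every entry of $H$ is at most $1/|\Omega|+\xi/4\le\xi/2$. Hence
\begin{equation}\label{eq:entries}
P(u,v)\le\xi/2\qquad\text{for }u\ne v.
\end{equation}

\noindent\textbf{Global expansion.}
The matrix $R$ has eigenvalue $1-s$ on the constant vector, and its other eigenvalues have absolute value at most $t$. So, on the vectors orthogonal to the constants, $R\otimes H$ has norm at most $\max\{t,\xi/4\}=t$. Thus $\lambda(G)\le s+t\le\lambda-\xi$.

\medskip\noindent\textbf{Retention and sampling.}
Call a step from $u$ to $u'$ \emph{safe} if $u'=u$, or $u'\in D$, or the level of $u'$ is lower than that of $u$. By \eqref{eq:st} and \eqref{eq:profile}, a step from level $j$ is safe with probability at least
\[
s+\frac{te_j}{n_j}+(1-\lambda)p_j=s+\frac t2+\frac12\Big(t\cdot\frac{e_j-e_{j+1}}{e_j+e_{j+1}}+2(1-\lambda)p_j\Big)\ge\rho+\xi.
\]
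A step moves the $\Omega$-component by distance at most one. So a safe step never leaves a set of the form $D\cup K(z)$. Consequently, a safe step to $u'$ loses only coordinates that omit $u'$.

Let $T\subseteq S_u$. At most one vertex is omitted by more than half of the coordinates in $T$, and such a vertex is not $u$. By \eqref{eq:entries}, with probability at least $\rho$ the step is safe and avoids this vertex. It then keeps at least half of $T$. This proves \eqref{eq:sampling}, and the case $|T|=1$ is the retention condition.

\medskip\noindent\textbf{Local expansion.}
Fix $i=(z_0,z_1,v)$. Let $\Pi_0$ and $\Pi_1$ be the coordinate projections onto $V_i\cap D$ and $V_i\setminus D$, and let $\Pi=\Pi_0+\Pi_1$. Put $A=R\otimes J_\Omega$. Then $\|P-A\|\le s+\xi/4$.

Let $\Gamma\subseteq\Omega$ be the union of the balls of radius $L$ around $z_0$ and $z_1$, and let $\Pi_\Gamma$ be the projection onto $\Gamma$. Both cones lie in $\Lambda\times\Gamma$, so
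\[
\|\Pi_1A\|\le\|R\otimes(\Pi_\Gamma J_\Omega)\|\le\sqrt{|\Gamma|/|\Omega|}\le\xi/4.
\]
Since $\Pi A\Pi=\Pi_0A\Pi_0+\Pi_1A\Pi+\Pi_0A\Pi_1$, we get
\[
\|\Pi P\Pi-\Pi_0A\Pi_0\|\le s+3\xi/4<\mu\rho.
\]
The matrix $\Pi_0A\Pi_0$ has rank one, because $R$ is constant on $\Lambda_0\times\Lambda_0$. By retention, the restriction of $P$ to $V_i$ has row sums at least $\rho$. Claim~\ref{claim:rankone} gives $\lambda(G_i)<\mu$.

\medskip\noindent\textbf{Loss.}
No edge joins the two cones of a coordinate. So an edge with both endpoints outside $D$ is accepted, and the test rejects $F$ with probability at most $2\pi(D)=2n_0/N$.

Now fix any string $a$. Consider vertices $u=(x,\omega)$ and $u'=(x',\omega')$ outside $D$ with $\dist(\omega,\omega')>2L+1$. For $v\notin\{u,u'\}$, the coordinate $(\omega,\omega',v)$ has value $0$ at $u$ and value $1$ at $u'$. So $F$ cannot agree with $\DP_V(a)$ at both vertices. Therefore the vertices outside $D$ at which $F$ agrees with $\DP_V(a)$ have their $\Omega$-components in a single ball of radius $2L+1$. It follows that $\Delta(F,\DP_V(a))\ge\frac12(1-n_0/N)$. This gives the bound on the loss. The bound on the size of the sets holds because there are at most $|V|^3$ coordinates.

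\medskip\noindent\textbf{Sets of equal size.}
Suppose that $\lambda\le\mu$. For each vertex $v$, add $|S_v|$ new coordinates that omit $v$ and belong to all other vertices. Here $S_v$ is the set before any addition. Every set now has size $\sum_v|S_v|\le|V|^4$. Let $F$ be $0$ on the new coordinates. The arguments for retention, sampling and loss apply unchanged.

For a new coordinate $i$, the restriction of $P$ to $V_i$ has row sums at least $1-\xi/2$, by \eqref{eq:entries}. It differs from the restriction of $J_V$ by a matrix of norm at most $\lambda(G)\le\lambda-\xi$. So Claim~\ref{claim:rankone} gives $\lambda(G_i)\le(\lambda-\xi)/(1-\xi/2)<\lambda\le\mu$.
\end{proof}

\begin{remark}
If $\delta<0$ and we do not ask for \eqref{eq:sampling}, then the loss is unbounded on sets of equal size even when $\lambda>\mu$. To see this, choose $q$ as in Case~1. Let $\Lambda=\mathbb Z_N$ with $N>2q+1$, and let $Q$ add a uniform element of $\{-q,\dots,q\}$. This is the walk on the sliding window domain of \cite{GK18}. Take $\Lambda_0=\{0,\dots,q\}$, and $\Lambda_j=\{q+j\}$ for $1\le j\le L=N-q-1$.

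The matrix $Q$ is symmetric, stochastic and constant on $\Lambda_0\times\Lambda_0$. A step is safe with probability at least $s+tq/(2q+1)\ge\rho+\xi$. The proof of Lemma~\ref{lem:cone} uses nothing else about $Q$. Now add a copy of every coordinate under each rotation of $\mathbb Z_N$, and let $F$ be $0$ on the copies. Rotations are automorphisms of $G$, so the copies satisfy retention and local expansion. Since $H$ is vertex-transitive, all sets have the same size. The loss is at least $(N-q-1)/(4(q+1))$, which tends to infinity with $N$.
\end{remark}

\begin{thebibliography}{BLM24}

\bibitem[BLM24]{BLM24}
M.~Bafna, N.~Lifshitz and D.~Minzer. Constant degree direct product testers with small soundness. In \emph{FOCS}, 2024. arXiv:2402.00850.

\bibitem[DD19]{DD19}
Y.~Dikstein and I.~Dinur. Agreement testing theorems on layered set systems. In \emph{FOCS}, 2019. arXiv:1909.00638.

\bibitem[DDL24]{DDL24}
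Y.~Dikstein, I.~Dinur and A.~Lubotzky. Low acceptance agreement tests via bounded-degree symplectic HDXs. In \emph{FOCS}, 2024. arXiv:2402.01078.

\bibitem[DG08]{DG08}
I.~Dinur and E.~Goldenberg. Locally testing direct products in the low error range. In \emph{FOCS}, 2008.

\bibitem[DK17]{DK17}
I.~Dinur and T.~Kaufman. High dimensional expanders imply agreement expanders. In \emph{FOCS}, 2017.

\bibitem[DR06]{DR06}
I.~Dinur and O.~Reingold. Assignment testers: Towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[DS14]{DS14}
I.~Dinur and D.~Steurer. Direct product testing. In \emph{CCC}, 2014.

\bibitem[GK18]{GK18}
E.~Goldenberg and Karthik C.~S. Towards a general direct product testing theorem. In \emph{FSTTCS}, 2018. arXiv:1901.06220.

\bibitem[GS00]{GS00}
O.~Goldreich and S.~Safra. A combinatorial consistency lemma with application to proving the PCP theorem. \emph{SIAM J. Comput.}, 29(4), 2000.

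\bibitem[IKW12]{IKW12}
R.~Impagliazzo, V.~Kabanets and A.~Wigderson. New direct-product testers and 2-query PCPs. \emph{SIAM J. Comput.}, 41(6), 2012.

\bibitem[KM20]{KM20}
T.~Kaufman and D.~Mass. Local-to-global agreement expansion via the variance method. In \emph{ITCS}, 2020.

\bibitem[KP26]{KP26}
T.~Kaufman and H.~T. Pham. Exact agreement expansion up to the top via non-polarity. arXiv:2611.03261, 2026.

\bibitem[LPS88]{LPS88}
A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8(3), 1988.

\end{thebibliography}

\appendix

\section{Missing Proofs}\label{sec:appendix}

\begin{proof}[Proof of Claim~\ref{claim:rayleigh}]
The random walk matrix is self-adjoint for the inner product weighted by $d$. Write $f=\bar f+f_0$, where $\bar f=\sum_ud(u)f(u)/d(U)$ and $f_0$ is orthogonal to the constants. The left side of the claim is at most $\bar f^2d(U)+\nu\sum_ud(u)f_0(u)^2$. Now substitute $\sum_ud(u)f_0(u)^2=\sum_ud(u)f(u)^2-\bar f^2d(U)$.
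\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:rankone}]
The random walk matrix is similar to the symmetric matrix with entries $w(u,u')/\sqrt{d(u)d(u')}$. So $\lambda(w)$ is the second singular value of this symmetric matrix. Rescaling $A$ in the same way gives a matrix of rank at most one at distance at most $\nu/r$ from it. This distance bounds the second singular value.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:H}]
For every prime $p\equiv1\pmod{20}$, there is a $6$-regular Cayley graph of $\mathrm{PSL}_2(\mathbb F_p)$ whose nontrivial normalized eigenvalues have absolute value at most $\sqrt5/3$~\cite{LPS88}. Consecutive graphs in this family have sizes within a bounded ratio. Raising such a graph to a power $O(\log q)$ gives a vertex-transitive multigraph of degree $q^{O(1)}$ with $\|H-J_\Omega\|\le1/(4q)$. Its balls of radius $2L+1$ have $q^{O(L)}$ vertices, with a bound that does not depend on $p$. Choose the least $p$ for which $|\Omega|$ is at least $64q^2$ times this bound.
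\end{proof}

\end{document}
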